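\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Exact real-space renormalization group transformations:\\
construction, classification and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Degenhard proposed to make the real-space renormalization group (RG) exact by
attaching an auxiliary space to every block, and left open for which models this
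can be done. We construct the smallest exact block transformation for every
quantum spin system, in any dimension and at any positive temperature. For
translation invariant chains we prove a dichotomy. Either the Hamiltonian is a
sum of commuting terms of bounded range, and the RG flow closes on a fixed block
spin. Or every block of $L$ sites needs at least $(L+3)^2/16$ states, and no
finite auxiliary space exists outside a countable set of temperatures. No
algorithm can decide which case occurs.
\end{abstract}

\section{Introduction}

The real-space RG of Kadanoff and Wilson \cite{ka,wi} replaces a block of spins
by a smaller block spin. For quantum systems it became accurate with White's
density matrix RG \cite{wh}, which truncates a block while it is coupled to an
environment. Degenhard \cite{de} proposed an analytic counterpart for all
temperatures and dimensions. Each block receives an auxiliary space that absorbs
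the interaction with its neighbours, and a truncation $G^+$ and an embedding $G$
act block by block. The main result of \cite{de} is the definition of an
\emph{exact} local RG transformation (RGT). That paper expects suitable
auxiliary spaces only for a special class of models, but does not identify the
class.

Auxiliary spaces are now familiar as the bonds of matrix product operators.
Gibbs states have good approximations of this form \cite{mo,ku}, and on chains
they are exact mixtures of matrix product states \cite{ba}. Exact truncation of
mixed states was formulated by Sang, Zou and Hsieh \cite{sa}. The closest work to
ours is that of Kato \cite{kato1,kato2}. He expresses the smallest exact block
spin through the Koashi--Imoto decomposition \cite{ki} of the state. He also
notes that quantum Markov chains of full rank, which are the Gibbs states of
commuting Hamiltonians \cite{bp}, have an exact flow with bounded block spins,
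and he gives matrix product density operators that have none. Commutativity is
thus known to be sufficient. We prove that it is necessary. More precisely, we
answer three questions.
\begin{enumerate}
\item \emph{What is the best exact RGT for a given Hamiltonian?} It is determined
by an algebra built from the couplings across the block boundary. The block spin
does not depend on the temperature, and the range of the interaction does not
grow (Theorem~\ref{opt}).
\item \emph{For which chains does the scheme close on a finite space?} Exactly
for the commuting ones (Theorem~\ref{main}). An exact truncation of one block to
sufficiently few states, at one temperature, already forces commutativity. So
does an exact finite auxiliary space at uncountably many temperatures.
\item \emph{Can the auxiliary space be found systematically?} Its existence is
undecidable, and its size admits no computable bound (Theorem~\ref{undec}).
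\end{enumerate}

Several tools are borrowed. Algebras generated by boundary couplings go back to
Bravyi and Vyalyi \cite{bv}. The invariant algebras of Section~\ref{decom} are
Hamiltonian versions of those that Kov\'acs, Turner and Masanes \cite{ktm} attach
to walls in Floquet circuits. The nilpotency argument of Section~\ref{aux} is
modelled on the theory of matrix product unitaries \cite{mpu}, although we assume
no translation invariant tensor. Watson, Onorati and Cubitt \cite{woc} found an
RG map with computable steps and an uncomputable limit. Our undecidability result
concerns the existence of the map itself.

Section~\ref{idea} fixes the meaning of exactness, and Section~\ref{constr}
constructs the optimal RGT. Sections~\ref{decom} and~\ref{aux} treat block spins
and auxiliary spaces for chains. They lead to the classification in
Section~\ref{class} and to undecidability in Section~\ref{turing}. Notation and
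quoted theorems are collected in the appendix.

\section{The idea of an exact transformation}\label{idea}

Consider a finite lattice with $q$ states per site, divided into blocks $I$ with
Hilbert spaces $\cH_I$ and operator algebras $\cA_I$. Let $H$ be the Hamiltonian
and $\beta>0$ the inverse temperature.

The invariance relation of \cite{de} asks that a quantity such as
$Z=\Tr e^{-\beta H}$ be preserved. Every trace preserving truncation does this,
even one that erases the block. To give the existence problem content, we require
invariance with an arbitrary observable inserted in the trace. There are two
natural ways to do so, matching the two ingredients of \cite{de}.

The first concerns truncation and embedding. We take them to be channels, that
is, completely positive trace preserving maps. This is the notion used in
\cite{sa,kato2}.

\begin{defn}
A \emph{local RGT} consists of block spin spaces $\cH'_I$ and channels
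$G^+_I:\cA_I\to B(\cH'_I)$ and $G_I:B(\cH'_I)\to\cA_I$. Put $G^+=\bigotimes_I
G_I^+$ and $G=\bigotimes_IG_I$. The RGT is \emph{exact} at $\beta$ if
\begin{equation}\label{exact}
G\circ G^+\bigl(e^{-\beta H}\bigr)=e^{-\beta H}.
\end{equation}
\end{defn}

Equivalently, $\Tr\bigl(Ae^{-\beta H}\bigr)=\Tr\bigl(G^*(A)\,G^+(e^{-\beta
H})\bigr)$ for every $A$, where $G^*$ is the dual map.

The second concerns the decomposition into superblocks. Let $H_N$ be the
Hamiltonian of an open chain on the sites $-N+1,\dots,N$.

\begin{defn}\label{auxdef}
The chain has an \emph{auxiliary space of dimension $D$} at $\beta$ if, for all
large $N$,
\begin{equation}\label{mpo}
e^{-\beta H_N}=\sum_{\alpha_1,\dots,\alpha_{n-1}=1}^{D}
O_1^{\alpha_1}\otimes O_2^{\alpha_1\alpha_2}\otimes\dots\otimes O_n^{\alpha_{n-1}}.
\end{equation}
Here the factors act on consecutive blocks of bounded length, and the bond
$(0,1)$ is a block boundary.
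\end{defn}

The superblock operators $O_j$ are linked only through their auxiliary indices.
They may depend arbitrarily on $j$, $N$ and $\beta$, and need not be positive.

\section{The construction of the optimal local RGT}\label{constr}

This section applies to any lattice and any Hamiltonian. After dropping a
constant we can write
\[
H=\sum_{S\neq\emptyset}\Phi_S,\qquad
\Phi_S=\prod_{J\in S}(1-\tr_J)\prod_{J\notin S}\tr_J\,H,
\]
where $S$ runs over sets of blocks and $\tr_J$ is the normalized partial trace.
In the language of \cite{de}, the terms $H_I=\Phi_{\{I\}}$ are the system blocks
and the others are the correlation blocks. The coupling of $I$ to its
surroundings is
\[
W_I=\sum_{S\ni I,\ |S|\ge2}\Phi_S .
\]
Its \emph{slices} are the operators $\tr_{I^c}(BW_I)$ with $B$ supported outside
$I$. We define the \emph{boundary algebra} $\cN_I$ as the smallest subalgebra of
$\cA_I$ that contains all slices and is invariant under $[H_I,\cdot\,]$.

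\begin{lemma}\label{trapped}
The commutant $\cN_I^c$ of $\cN_I$ in $\cA_I$ equals
\[
\cK_I=\{A\in\cA_I:\ e^{itH}Ae^{-itH}\in\cA_I\ \text{for all real } t\}.
\]
\end{lemma}

\begin{proof}
The set $\cK_I$ is a subalgebra invariant under $[H,\cdot\,]$. For $A\in\cK_I$
the operator $[W_I,A]=[H,A]-[H_I,A]$ lies in $\cA_I$. Its partial trace over
$I^c$ vanishes, so $[W_I,A]=0$. Hence the slices lie in $\cK_I^c$. Moreover
$\cK_I$, and with it $\cK_I^c$, is invariant under $[H_I,\cdot\,]$. This gives
$\cN_I\subset\cK_I^c$, that is, $\cK_I\subset\cN_I^c$. Conversely, $\cN_I^c$
commutes with $W_I$ and is invariant under $[H_I,\cdot\,]$. It is therefore
invariant under $[H,\cdot\,]$.
\end{proof}

We now split the system block. Let $E$ be the trace preserving conditional
expectation onto $\cN_I$. For $X\in\cN_I$ we have
$[H_I,X]=E([H_I,X])=[E(H_I),X]$. Thus
\begin{equation}\label{split}
H_I=H_I^\partial+H_I^\circ,\qquad H_I^\partial=E(H_I)\in\cN_I,\qquad
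H_I^\circ\in\cN_I^c .
\end{equation}
For $I\in S$ and $|S|\ge2$, the term $\Phi_S$ is obtained from $W_I$ by
operations outside $I$. Hence $\Phi_S\in\cN_I\otimes\cA_{I^c}$ for every $I\in
S$, and so $\Phi_S\in\bigotimes_{I\in S}\cN_I$. It follows that
\begin{equation}\label{factor}
e^{-\beta H}=e^{-\beta H^\partial}\prod_Ie^{-\beta H_I^\circ},\qquad
H^\partial=\sum_IH_I^\partial+\sum_{|S|\ge2}\Phi_S\in\bigotimes_I\cN_I .
\end{equation}

Decompose the block into the sectors of its boundary algebra,
\[
\cH_I=\bigoplus_s\cH'_{I,s}\otimes\cF_{I,s},\qquad
\cN_I=\bigoplus_sB(\cH'_{I,s})\otimes1,\qquad
H_I^\circ=\bigoplus_s1\otimes H^\circ_{I,s}.
\]
Let $P_{I,s}$ be the sector projections and $z_{I,s}=\Tr e^{-\beta
H^\circ_{I,s}}$. As block spin we take $\cH'_I=\bigoplus_s\cH'_{I,s}$. Its
dimension is $m_I:=\rk\cN_I$, in the notation of the appendix. We set
\begin{equation}\label{maps}
G_I^+(X)=\bigoplus_s\Tr_{\cF_{I,s}}(P_{I,s}XP_{I,s}),\qquad
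G_I(Y)=\bigoplus_sY_{ss}\otimes\frac{e^{-\beta H^\circ_{I,s}}}{z_{I,s}} .
\end{equation}
Applying $G^+$ to \eqref{factor} in each sector gives
\begin{equation}\label{ren}
G^+\bigl(e^{-\beta H}\bigr)=e^{-\beta H'},\qquad
H'=H^\partial-\frac1\beta\sum_{I,s}(\ln z_{I,s})\,P_{I,s},
\end{equation}
and applying $G$ restores \eqref{factor}. The correlation blocks of $H'$ are
those of $H$, so no interaction of longer range appears.

\begin{theorem}\label{opt}
For every $H$ and every $\beta>0$, the maps \eqref{maps} form an exact local RGT
with renormalized Hamiltonian \eqref{ren}. Any local RGT that is exact at some
$\beta>0$ has $\dim\cH'_I\ge m_I$ for every block $I$.
\end{theorem}

\begin{proof}
Only the lower bound remains. We adapt the fixed point argument that underlies
the Koashi--Imoto decomposition \cite{ki}. Consider any exact RGT and let
$\rho=e^{-\beta H}/Z$.

The closure of the positive powers of the tuple $(G_IG_I^+)_I$ is a compact
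semigroup, so it contains an idempotent $(Q_I)_I$. By \eqref{exact},
$\bigotimes_IQ_I$ fixes $\rho$. Since $Q_I^2=Q_I$, the channel $Q_I\otimes{\rm
id}$ also fixes $\rho$. By compactness, $Q_I=C\circ G_I^+$ for some channel $C$.

Let $\cM$ be the range of $Q_I^*$. For $X\in\cM$, the Schwarz inequality gives
$Q_I^*(X^\dagger X)-X^\dagger X\ge0$. This operator has expectation zero in the
faithful state $\rho$, so it vanishes. Hence $\cM$ lies in the multiplicative
domain of $Q_I^*$. It is therefore a subalgebra, and $Q_I^*$ is a conditional
expectation onto it.

Takesaki's theorem (A1) now shows that $\cM\otimes\cA_{I^c}$ is invariant under
conjugation by $e^{itH}$. So is its commutant $\cM^c\otimes1$. By
Lemma~\ref{trapped}, $\cM^c\subset\cN_I^c$, that is, $\cN_I\subset\cM$.

Choose orthogonal nonzero projections $p_1,\dots,p_{m_I}\in\cN_I$ with sum $1$,
and put $\sigma_j=p_j/\Tr p_j$. Then
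\[
\Tr\bigl(C^*(p_i)\,G_I^+(\sigma_j)\bigr)=\Tr\bigl(Q_I^*(p_i)\,\sigma_j\bigr)=\delta_{ij}.
\]
The $m_I$ states $G_I^+(\sigma_j)$ are perfectly distinguishable. They therefore
have orthogonal supports in $\cH'_I$.
\end{proof}

We write a nearest neighbour coupling in the normal form
\begin{equation}\label{normal}
w=\sum_\mu a_\mu\otimes b_\mu ,
\end{equation}
where $(a_\mu)$ and $(b_\mu)$ are linearly independent families of traceless
Hermitian matrices. Single-site terms are kept separately. We call $w$
\emph{nondegenerate} if the $b_\mu$ generate all $q\times q$ matrices. This holds
for generic $w$, and for spin-$\frac12$ XYZ couplings with at least two nonzero
constants.

\begin{cor}\label{cons}
\begin{enumerate}
\item[(i)] $\cN_I\neq\cA_I$ if and only if some non-scalar operator supported in
$I$ commutes with $H$.
\item[(ii)] Let $H$ be a nearest neighbour Hamiltonian on a box in $\mathbb Z^d$
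whose couplings along the first axis are nondegenerate. Then $\cN_I=\cA_I$ for
every block that avoids the left face. No state of such a block can be removed
exactly.
\item[(iii)] Let $H$ be translation invariant, of finite range, and not a sum of
single-site terms. Then there is $c>0$ with $m_I\ge2^{cL^{d-1}}$ for all cubes of
large side $L$ in the bulk.
\end{enumerate}
\end{cor}

\begin{proof}
(i) A conserved operator in $I$ lies in $\cK_I=\cN_I^c$. Conversely, suppose that
$\cK_I$ is nontrivial. On $\cK_I$ we have $[H,\cdot\,]=[H_I^\circ,\cdot\,]$.
Either $H_I^\circ$ is a non-scalar conserved operator, or it is a scalar and all
of $\cK_I$ is conserved.

(ii) We examine the edge of the support, as in proofs of the absence of conserved
quantities \cite{sh}. Let $A\in\cA_I$ be non-scalar and conserved. Choose $x$ in
its support with the smallest first coordinate, and let $y$ be the left neighbour
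of $x$. The only term of $H$ that contains $y$ and meets the support is $w_{yx}$.
Hence $0=(1-\tr_y)[H,A]=\sum_\mu a_\mu\otimes[b_\mu,A]$. So $A$ commutes with
every operator at $x$, a contradiction.

(iii) Expand $H$ site by site, in the same way as we did for blocks. Some term
contains two or more sites, so it has translates that straddle a face of the
cube. For such a translate, let $Y$ be the part of its support outside $I$.
Choose a product $B$ of traceless operators on $Y$ for which this term has a
nonzero slice. Only terms with the same outer part $Y$ contribute to
$\tr_{I^c}(BW_I)$, and their contributions are mutually orthogonal. This slice is
thus nonzero, traceless and supported near $Y$. There are at least $cL^{d-1}$
such slices with disjoint supports, and each generates an algebra of rank at
least two.
\end{proof}

By (iii), no interacting model in dimension $d\ge2$ has an exact flow of local
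RGTs on a block spin of fixed size. We therefore turn to chains.

\section{Decomposition rules for spin chains}\label{decom}

After grouping sites, every translation invariant chain of finite range has the
form
\begin{equation}\label{chain}
H=\sum_x\,(v_x+w_{x,x+1}),
\end{equation}
with $w$ as in \eqref{normal}. For a block of $L$ sites that contains neither end
of the chain, we write $m(L)$ for $m_I$.

Let $\delta=[H,\cdot\,]$ act on the local operators of the infinite chain. Let
$\delta_+$ and $\delta_-$ be the commutators with the terms supported in $x\ge1$
and in $x\le0$, respectively.

\begin{defn}
The \emph{spreading range} $r(H)$ is the least integer $r\ge0$ such that
\begin{equation}\label{range}
[\delta^nA,B]=0\qquad\text{for all } n\ge0,\ A\in\cA_{\le0},\ B\in\cA_{>r}.
\end{equation}
If there is none, $r(H)=\infty$.
\end{defn}

Condition \eqref{range} is symmetric between left and right, because
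\[
[A,\delta^nB]=\sum_{j=0}^n(-1)^j\binom nj\,\delta^{n-j}[\delta^jA,B].
\]
Place $a_\mu$ at site $0$ and $b_\mu$ at site $1$. Let $\cR_k\subset\cA_{[1,k]}$
be the algebra generated by the $\delta_+^jb_\mu$ with $0\le j<k$, and put
$\cR=\bigcup_k\cR_k$. Define $\cL_k$ and $\cL$ in the same way from
$\delta_-^ja_\mu$.

\begin{lemma}\label{wall}
The conditions $r(H)\le r$, $\ \cR\subset\cA_{[1,r]}$ and
$\cL\subset\cA_{[1-r,0]}$ are equivalent.
\end{lemma}

\begin{proof}
The algebra $\cA_{\le0}\otimes\cR$ contains $w_{0,1}$ and is invariant under
$\delta_+$ and $\delta_-$, hence under $\delta$. So $\cR\subset\cA_{[1,r]}$
implies \eqref{range}.

Conversely, assume \eqref{range}. Let $\cK$ consist of the local operators $B$
with $\delta^nB\in\cA_{\ge1}$ for all $n\ge0$. By the symmetry just noted,
$\cK\supset\cA_{>r}$. For $B\in\cK$, the operator
\[
\delta B-\delta_+B=\sum_\mu a_\mu\otimes[b_\mu,B]
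\]
lies in $\cA_{\ge1}$. Hence $[b_\mu,B]=0$ and $\delta_+B=\delta B\in\cK$. The
identity $[\delta_+X,B]=\delta_+[X,B]-[X,\delta_+B]$ shows by induction that
every $\delta_+^jb_\mu$ commutes with $\cK$. Thus $\cR\subset\cA_{[1,r]}$. The
statement for $\cL$ is the mirror image.
\end{proof}

Suppose that $r=r(H)$ is finite, and divide the chain into blocks of lengths
$L>2r$. Each block carries a copy $\cR_I$ of $\cR$ at its left end and a copy
$\cL_I$ of $\cL$ at its right end. These have disjoint supports, and both are
invariant under $[H_I,\cdot\,]$. For an interior block we therefore have
$\cN_I=\cR_I\otimes\cL_I$.

As in \eqref{split}, there are Hermitian elements $H^\cR\in\cR$ and
$H^\cL\in\cL$ that implement $\delta_+$ on $\cR$ and $\delta_-$ on $\cL$. They do
not depend on $L$. We may use
\[
H_I^\circ=H_I-H^\cR_I-H^\cL_I
\]
in \eqref{split}, since it commutes with both $\cR_I$ and $\cL_I$. Let
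$w_{I,I+1}$ be the coupling between adjacent blocks, and put
\[
k_{I,I+1}=H_I^\cL+w_{I,I+1}+H_{I+1}^\cR\ \in\ \cL_I\otimes\cR_{I+1}.
\]
Then
\begin{equation}\label{commuting}
H=\sum_IH_I^\circ+\sum_Ik_{I,I+1}+H^\cR_{\rm first}+H^\cL_{\rm last},
\end{equation}
and all terms on the right commute. Each factor $e^{-\beta k_{I,I+1}}$ is a sum
of at most $\dim\cR\le q^{2r}$ product operators. Inserting these sums into the
exponential of \eqref{commuting} gives \eqref{mpo}. We have proved the first part
of the following statement.

\begin{prop}\label{growth}
Let $r=r(H)$.
\begin{enumerate}
\item[(i)] If $r<\infty$, then $H$ has the commuting decomposition
\eqref{commuting}. There is an auxiliary space of dimension $q^{2r}$ at every
$\beta$, and $m(L)=\rk\cR\cdot\rk\cL\le q^{2r}$ for $L>2r$.
\item[(ii)] In all cases, $m(L)\ge(k+2)^2/4$ with $k=\min(r,\lfloor
L/2\rfloor)$.
\end{enumerate}
\end{prop}

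\begin{proof}[Proof of (ii)]
If $\cR_{j+1}=\cR_j$, then $\cR_j$ is invariant under $\delta_+$ and equals
$\cR$. Lemma~\ref{wall} then gives $r\le j$. Hence
$\mathbb C1=\cR_0\subsetneq\cR_1\subsetneq\dots\subsetneq\cR_k$.

For an algebra $\cM\cong\bigoplus_{s=1}^cM_{n_s}$ put
\[
\varphi(\cM)=\rk\cM+\sum_s(n_s-1)=2\rk\cM-c .
\]
Both summands are monotone under inclusion, the second being the rank of the
semisimple Lie algebra $[\cM,\cM]$. Suppose that $\cM\subsetneq\cM'$ have equal
rank. They then share a maximal abelian subalgebra, and each is described by a
partition of its minimal projections. The partition for $\cM'$ is strictly
coarser, so $c$ decreases. Thus $\varphi$ increases under every proper inclusion.

It follows that $2\rk\cR_k-1\ge\varphi(\cR_k)\ge k+1$, and likewise for $\cL_k$.
Since $2k\le L$, the algebra $\cN_I$ contains $\cR_k\otimes\cL_k$. Taking ranks
proves the bound.
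\end{proof}

\section{Finite auxiliary spaces}\label{aux}

Let $D_N(z)$ be the operator Schmidt rank of $e^{-zH_N}$ across the bond $(0,1)$.
An auxiliary space of dimension $D$ at $\beta$ implies $D_N(\beta)\le D$ for
large $N$. Our plan is to carry this bound to real time and to show that it stops
operators from spreading. Put
\[
D_N^*=\max_{z\in\mathbb C}D_N(z).
\]

\begin{prop}\label{rank}
If $D_N^*\le D$ for infinitely many $N$, then $r(H)\le D^2-1$.
\end{prop}

\begin{proof}
Fix a real $t$, and let $\tau_t$ be the dynamics of the infinite chain (A2).
Define
\[
S_n={\rm span}\bigl\{\tr_{\le0}\bigl(B\,\tau_t(A)\bigr):\
A\in\cA_{\le-n},\ B\in\cA_{\le0}\bigr\}.
\]
These are spaces of quasi-local operators on the sites $x\ge1$, with $1\in
S_{n+1}\subset S_n$.

\emph{Step 1: $\dim S_0\le D^2$.} For the values of $N$ in the hypothesis, write
$e^{itH_N}=\sum_{\alpha\le D}L_\alpha\otimes R_\alpha$. All operators
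$\tr_{\le0}(Be^{itH_N}Ae^{-itH_N})$ lie in the span of the $D^2$ products
$R_\alpha R_{\alpha'}^\dagger$. As $N\to\infty$ they converge in norm to the
generators of $S_0$. Linear independence is an open condition, so the bound
passes to the limit.

\emph{Step 2: the sequence becomes constant.} Let $(e_\nu)$ be a basis of the
$q\times q$ matrices, orthonormal for $\langle X,Y\rangle=\tr(X^\dagger Y)$. For
$X$ supported in $x\ge1$, let $M_\nu X$ be $\tr_1(e_\nu^\dagger X)$ shifted one
site to the left, where $e_\nu$ acts at site $1$. Translation invariance gives
\[
S_{n+1}=\sum_\nu M_\nu S_n .
\]
By Step 1 there is $n\le D^2-1$ with $S_{n+1}=S_n$. For this $n$, write
$S_n=\mathbb C1\oplus V$ with $V$ traceless. Let $\bar M_\nu:V\to V$ be $M_\nu$
followed by the projection onto $V$. Since $M_\nu1$ is a scalar, we have
$V=\sum_\nu\bar M_\nu V$.

\emph{Step 3: $V=0$.} Suppose otherwise. On the operators of the finite
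dimensional Hilbert space $V$, consider the positive map $\Psi(Y)=\sum_\nu\bar
M_\nu^\dagger Y\bar M_\nu$. Expanding $X\in V$ in the product basis of the first
$k$ sites gives
\[
\langle X,\Psi^k(1)X\rangle
=\sum_{\nu_1,\dots,\nu_k}\|\bar M_{\nu_k}\cdots\bar M_{\nu_1}X\|_2^2
=\|X-\tr_{>k}X\|_2^2 .
\]
By (A2), the right side decays faster than every exponential in $k$. Since $V$ is
finite dimensional and $\Psi$ is positive, so does $\|\Psi^k\|=\|\Psi^k(1)\|$.
Thus $\Psi$ has spectral radius zero and is nilpotent. For some $k$, all products
of $k$ maps $\bar M_\nu$ vanish. This contradicts $V=\sum_\nu\bar M_\nu V$.

We conclude that $S_{D^2-1}=\mathbb C1$. Hence $\tau_t(A)$ commutes with
$\cA_{\ge1}$ for all $A\in\cA_{\le-(D^2-1)}$. This holds for every real $t$.
Differentiating at $t=0$ and translating gives \eqref{range} with $r=D^2-1$.
\end{proof}

It remains to compare $D_N(\beta)$ with $D_N^*$. We call a Hamiltonian on two
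equal halves \emph{reflection positive} if, up to a constant,
\begin{equation}\label{rp}
H=\bar H_R\otimes1+1\otimes H_R-\sum_\mu\bar c_\mu\otimes c_\mu .
\end{equation}
Here the $c_\mu$ are traceless, Hermitian and linearly independent. The bar
denotes conjugation by an antiunitary map from the right half to the left half.

\begin{prop}\label{generic}
The equality $D_N(\beta)=D_N^*$ holds
\begin{enumerate}
\item[(i)] for all $\beta$ outside a discrete set;
\item[(ii)] for all algebraic $\beta>0$, if $v$ and $w$ have algebraic entries;
\item[(iii)] for all $\beta>0$, if $H_N$ is reflection positive. The common value
is then $\dim\cN_R$, where $\cN_R$ is the boundary algebra of the right half.
\end{enumerate}
\end{prop}

\begin{proof}
The Schmidt rank is the rank of the matrix of coefficients in a product basis of
matrix units. Choose a minor of size $D_N^*$ that does not vanish identically. By
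the spectral theorem it has the form $\sum_j\gamma_je^{-z\lambda_j}$ with distinct
$\lambda_j$. This is a nonzero entire function, which proves (i). In case (ii)
all $\gamma_j$ and $\lambda_j$ are algebraic, and (A3) excludes a zero at
$\beta$.

For (iii), apply \eqref{factor} to the two halves. It remains valid for complex
$\beta$ and gives $D_N^*\le\dim\cN_R$. For the reverse inequality we use the
expansion familiar from reflection positivity \cite{dls}. With
$c_\mu(s)=e^{sH_R}c_\mu e^{-sH_R}$, the Dyson series of \eqref{rp} is
\[
e^{-\beta H}=\sum_{k\ge0}\ \sum_{\mu_1,\dots,\mu_k}\
\int_{\beta\ge s_1\ge\dots\ge s_k\ge0}\bar X\otimes X\ d^ks,\qquad
X=e^{-\beta H_R}c_{\mu_1}(s_1)\cdots c_{\mu_k}(s_k).
\]
Its coefficient matrix is a sum of integrals of the positive matrices
$|X\rangle\langle X|$. The range is therefore the span of all the $X$. By
analyticity this span is unchanged if the $s_j$ are allowed to be arbitrary. It
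then equals $e^{-\beta H_R}\cN_R$.
\end{proof}

The proof of (iii) works in any dimension. Consider the spin-$\frac12$ Heisenberg
antiferromagnet on a box cut in half, which satisfies \eqref{rp} with time
reversal as the antiunitary map. By Corollary~\ref{cons}(ii), its Gibbs operator
has the largest possible Schmidt rank at every positive temperature.

\section{The classification of exactly renormalizable chains}\label{class}

We can now identify the class of models left open in \cite{de}.

\begin{theorem}\label{main}
For a chain \eqref{chain} the following are equivalent.
\begin{enumerate}
\item[(a)] The spreading range $r(H)$ is finite.
\item[(b)] There is $R$ such that every $H_N$ is a sum of commuting Hermitian
terms, each supported on at most $R$ consecutive sites.
\item[(c)] At every $\beta>0$ there are exact local RGTs for all block lengths,
with block spins of bounded dimension in the interior of the chain.
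\item[(d)] For one $\beta>0$ and one $L$, some exact local RGT maps an interior
block of $L$ sites to fewer than $(L+3)^2/16$ states.
\item[(e)] There is $D$ such that the chain has an auxiliary space of dimension
$D$ at every $\beta>0$.
\item[(f)] The chain has a finite dimensional auxiliary space at uncountably many
$\beta>0$.
\end{enumerate}
If they fail, then $D_N(\beta)\to\infty$ for all $\beta>0$ outside a countable
set. This set contains no algebraic number if $v$ and $w$ have algebraic entries.
It is empty if the $H_N$ are reflection positive.
\end{theorem}

\begin{proof}
By Proposition~\ref{growth}(i) and Theorem~\ref{opt}, (a) implies (b), (c) and
(e). Clearly (c) implies (d), and (e) implies (f).

Assume (b). In $e^{itH_N}Ae^{-itH_N}$ with $A\in\cA_{\le0}$, all terms supported
in $x\ge1$ cancel. The result is supported in $x<R$. Differentiating at $t=0$ for
large $N$ gives (a).

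Now assume $r(H)=\infty$. Proposition~\ref{growth}(ii) gives
\[
m(L)\ge\tfrac14\bigl(\lfloor L/2\rfloor+2\bigr)^2\ge\tfrac1{16}(L+3)^2 ,
\]
so (d) fails by Theorem~\ref{opt}. Proposition~\ref{rank} gives
$D_N^*\to\infty$. By Proposition~\ref{generic}(i), outside a countable set of
$\beta$ we have $D_N(\beta)=D_N^*$ for all $N$ at once. So (f) fails as well. The
last two assertions follow from Proposition~\ref{generic}(ii) and (iii).
\end{proof}

When the conditions hold, the RG flow can be written down. Label the sectors of
$\cR$ by $s$ and those of $\cL$ by $u$. Let $z_L(s,u)>0$ be the numbers $z_{I,s}$
of Section~\ref{constr} for a block of length $L>2r$. Let $\kappa(u,s)>0$ be the
trace of $e^{-\beta k}$ in the irreducible representation $(u,s)$ of
$\cL\otimes\cR$. By \eqref{ren}, the renormalized Hamiltonian in the interior is
\[
H'=\sum_Ik_{I,I+1}-\frac1\beta\sum_I\ln z_L(s_I,u_I).
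\]
When two blocks merge, the new $H^\circ$ is the sum of the two old ones and of
the term $k$ between them. Taking traces gives the matrix identity
$z_{L+L'}=z_L\,\kappa\,z_{L'}$. The positive matrix $T_L=z_L\kappa$ therefore
obeys
\[
T_{L+L'}=T_L\,T_{L'} .
\]
By the Perron--Frobenius theorem, $z_{nL}=T_L^{n-1}z_L$ converges after
normalization to a matrix of rank one. The optimal exact flow is thus that of a
classical transfer matrix, and it ends at a fixed point of decoupled bonds.

The theorem also restricts auxiliary spaces in higher dimensions. A strip of
fixed cross section is a chain whose sites are the cross sections. A tensor
network for $e^{-\beta H}$ with bounded bond dimension gives this chain a finite
auxiliary space. For nondegenerate nearest neighbour couplings, condition (c)
fails by Corollary~\ref{cons}(ii). Hence, outside a countable set of
temperatures, no such network represents the Gibbs operators of all boxes.

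\section{Undecidability}\label{turing}

For a given $r$, the condition $r(H)\le r$ can be checked by linear algebra. The
span of the $\delta_+^jb_\mu$ either stops growing inside $\cA_{[1,r]}$ or leaves
it, and one of the two happens within $q^{2r}$ steps. We show that nothing similar
is possible when $r$ is not given.

Take a complete reversible Turing machine as in (A4), with state set $\Sigma$ and
a tape alphabet $\Gamma$ of at least two letters. We use the standard encoding by
arrows that point to the head. A site has basis vectors $|a,m\rangle$ with
$a\in\Gamma$ and a mark $m\in\Sigma\cup\{\rightarrow,\leftarrow\}$. A mark in
$\Sigma$ is called a \emph{head}. To an instruction that takes the state $s$ to
$s'$ we assign
\begin{align*}
\text{replace $a$ by $b$:}&\quad |b,s'\rangle\langle a,s|,\\
\text{move right:}&\quad \sum_{a,b}|a,\rightarrow\rangle\langle a,s|\otimes
|b,s'\rangle\langle b,\leftarrow|,\\
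\text{move left:}&\quad \sum_{a,b}|a,s'\rangle\langle a,\rightarrow|\otimes
|b,\leftarrow\rangle\langle b,s| .
\end{align*}
Let $v$ be the sum of the one-site operators and their adjoints, and let $w$ be
the corresponding sum of the two-site operators. Their entries lie in
$\{0,1,2\}$. Since $w$ changes the mark on both sites, it has the form
\eqref{normal}.

\begin{lemma}\label{machine}
This chain has $r(H)<\infty$ if and only if the machine is uniformly periodic.
\end{lemma}

\begin{proof}
Suppose first that the machine has period $n$. After $n$ steps the head is back
at its starting cell. Otherwise the tape would be shifted relative to the head,
which changes it for a suitable choice of the distant, unread letters. So any two
head positions along one orbit differ by at most $n$.

We must treat basis states with any number of heads. Call a bond \emph{inner} if
its marks are
\[
(\rightarrow,\rightarrow),\quad(\rightarrow,s),\quad(s,\leftarrow)\quad\text{or}\quad
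(\leftarrow,\leftarrow),\qquad s\in\Sigma .
\]
A \emph{zone} is a maximal interval joined by inner bonds. It contains at most
one head. A move exchanges $(s,\leftarrow)$ and $(\rightarrow,s')$ on some bond
$(x,x+1)$. Both before and after the move, the bond $(x-1,x)$ is inner exactly if
$x-1$ carries $\rightarrow$, and the bond $(x+1,x+2)$ is inner exactly if $x+2$
carries $\leftarrow$. The zones are therefore conserved. Within its zone, each
head makes forward and backward steps of the machine, and steps that would leave
the zone are omitted.

Define the \emph{anchor} of a head as the leftmost site that it can reach.
Anchors are conserved, and different heads have different anchors. Let $h_x$ be
the part of $H_N$ that performs the steps of a head with anchor $x$. Then
$H_N=\sum_xh_x$, and each $h_x$ is Hermitian. A head with anchor $x$ stays in
$[x,x+n]$, and the sites $[x-1,x+n+1]$ determine whether a head has this anchor.
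So $h_x$ is supported on these sites. On any basis state, $h_x$ and $h_y$ with
$x\ne y$ act within different zones, each in a way that depends only on its own
zone. Hence they commute, and condition (b) of Theorem~\ref{main} holds.

Conversely, let $r=r(H)<\infty$, and fix any tape and any state $s$. Let
$|c_0\rangle$ carry this tape, with marks $\rightarrow$ at $x\le0$ and
$\leftarrow$ at $x\ge1$. It contains no head, so $H_N|c_0\rangle=0$. Let $A$ be
the operator at site $0$ that replaces $\rightarrow$ by $s$. For $N$ large
compared with $k$ and $r$,
\[
H_N^kA|c_0\rangle=\delta^k(A)|c_0\rangle .
\]
By \eqref{range} and its mirror image, $\delta^k(A)$ is supported in $[-r,r]$. No
component of the right side therefore has a head outside this interval. The
entries of $H_N$ are nonnegative, so the configuration reached after $k$ steps
of the machine occurs on the left side with a positive coefficient. Thus the head
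never leaves $[-r,r]$. Every orbit has at most
$K=(2r+1)|\Sigma||\Gamma|^{2r+1}$ elements. By reversibility, $K!$ is a common
period.
\end{proof}

\begin{theorem}\label{undec}
No algorithm decides, given $q$ and matrices $v,w$ with entries in $\{0,1,2\}$,
whether the conditions of Theorem~\ref{main} hold. The same is true for the
existence of a finite dimensional auxiliary space at $\beta=1$. Among the chains
of this kind that satisfy the conditions, neither $\lim_Lm(L)$ nor the least
auxiliary dimension at $\beta=1$ is bounded by a computable function of $q$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{machine} and (A4). For algebraic entries,
Theorem~\ref{main} shows that a finite auxiliary space at $\beta=1$ exists
exactly when $r(H)<\infty$. This proves the second claim.

Let $m=\lim_Lm(L)$, and let $D$ be an auxiliary dimension at $\beta=1$.
Propositions~\ref{growth}, \ref{rank} and~\ref{generic}(ii) give
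\[
r(H)\le2\sqrt m-2,\qquad r(H)\le D^2-1 .
\]
A computable bound on $m$ or on the least $D$ would give a computable bound on
every finite $r(H)$. The test at the start of this section would then decide
whether $r(H)$ is finite.
\end{proof}

\section{Conclusions}

We have replaced the definition of an exact local RGT by an optimal construction
and, for translation invariant chains, by a classification. The boundary algebra
gives the smallest exact block spin in every dimension and at every positive
temperature. On a chain it stays bounded precisely when the Hamiltonian can be
rearranged into commuting terms of bounded range. The same condition governs
finite auxiliary spaces, and it is undecidable. For Heisenberg models, the
intended application of \cite{de}, a scheme that is exact in our sense cannot
discard any state of a block in the bulk.

Two questions remain open. The classification of block spins holds at each single
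temperature, whereas for auxiliary spaces we have not shown that the countable
exceptional set is always empty. In dimension two and higher we have obstructions
to finite auxiliary spaces, but no classification. Our results concern exact
transformations and place no limit on approximate ones.

\section*{Appendix}

Blocks are labelled by $I,J$ and sites by $x,y$. The algebra $\cA_X$ consists of
the operators with finite support contained in $X$. We write $\Tr$ for the trace,
$\tr$ for the normalized trace, and $\|X\|_2^2=\tr(X^\dagger X)$. The normalized
partial trace $\tr_X$ is regarded as a map into operators that act trivially on
$X$. All subalgebras contain $1$ and are closed under adjoints. For
$\cM\cong\bigoplus_sM_{n_s}$, the rank $\rk\cM=\sum_sn_s$ is the largest number of
pairwise orthogonal nonzero projections in $\cM$. The Schmidt rank of a bipartite
operator is the least number of product operators with that sum.

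We use the following published results.
\begin{enumerate}
\item[(A1)] \emph{Takesaki} \cite{ta}. If a conditional expectation from a matrix
algebra onto a subalgebra $\cM$ preserves a state with invertible density matrix
$\rho$, then $\rho^{it}\cM\rho^{-it}=\cM$ for all real $t$.
\item[(A2)] \emph{Lieb--Robinson} \cite{lr}. For a chain \eqref{chain} and a
local operator $A$, the norm limit $\tau_t(A)=\lim_Ne^{itH_N}Ae^{-itH_N}$ exists
and commutes with translations. Its $n$th derivative at $t=0$ is $i^n\delta^nA$.
For every $\gamma>0$ there is $C=C(A,t,\gamma)$ with
$\|\tau_t(A)-\tr_{>k}\tau_t(A)\|\le Ce^{-\gamma k}$ for all $k\ge0$.
\item[(A3)] \emph{Lindemann--Weierstrass} \cite{bak}. The exponentials of
distinct algebraic numbers are linearly independent over the algebraic numbers.
\item[(A4)] \emph{Kari--Ollinger} \cite{ko}, in the form stated in \cite{bb}.
Consider Turing machines each of whose instructions either moves the head by one
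cell or rewrites the scanned letter, and may change the state. A configuration is
a state together with a tape indexed relative to the head. The machine is
complete and reversible if its transition map $F$ is a bijection of the
configurations. It is undecidable whether such a machine is uniformly periodic,
that is, whether $F^n$ is the identity for some $n\ge1$. Machines with one letter
are always uniformly periodic and may be left out.
\end{enumerate}

\end{document}
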